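\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\hat{\mathbb C}}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{mod}

\title[Koebe uniformization without relative separation]{Quasisymmetric Koebe Uniformization without relative separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

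\begin{document}

\begin{abstract}
We characterize the metric spaces that are quasisymmetric to a circle domain, and those that are quasisymmetric to a round Sierpi\'nski carpet. Hakobyan and Rehmert treated countably connected, locally reciprocal surfaces and uniformly relatively separated circles, using the $2$-transboundary Loewner property. We remove the separation requirement and show that the ordinary transboundary Loewner property is the only modulus condition needed. With a combinatorial form of that property, the characterization holds for any connectivity and with no assumption on measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An embedding $f$ between metric spaces is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\[
\frac{d(f(x),f(y))}{d(f(x),f(z))}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)
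\]
for all distinct $x,y,z$. Quasisymmetric uniformization seeks intrinsic descriptions of the quasisymmetric images of a model space. For the sphere $\RS$ with its chordal metric, Bonk and Kleiner \cite{BK} found two: linear local connectivity among Ahlfors $2$-regular spheres, and a condition on combinatorial modulus in general. We consider circle domains and round carpets.

\subsection{Quasisymmetric Koebe Uniformization}
A \emph{circle domain} is a domain in $\RS$ whose complementary components are round disks or points. By a \emph{metric surface} we mean a metric space $X$ homeomorphic to a domain in $\RS$. Its \emph{holes} are the components of $\overline X\setminus X$, where $\overline X$ is the completion. A \emph{metric carpet} is a metric space homeomorphic to the Sierpi\'nski carpet, and its holes are its peripheral circles. A carpet in $\RS$ is \emph{round} if its holes are round circles. The relative distance of two non-degenerate continua is
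\[
\Delta(E,F)=\frac{\dist(E,F)}{\min\{\diam E,\diam F\}}.
\]
The holes are \emph{uniformly relatively separated} if $\Delta$ has a positive lower bound on pairs of distinct non-degenerate holes.

Bonk \cite{Bonk} uniformized subsets of $\RS$ whose holes are uniformly relatively separated uniform quasicircles. For abstract surfaces, the finitely connected case is due to Merenkov and Wildrick \cite{MW} and to Rajala and Rasimus \cite{RR}. In \cite{MW} it is also shown that Bonk's conditions do not suffice outside the plane, and the authors ask for quasisymmetrically invariant conditions that do. For non-planar carpets see \cite{Hai,CE,HL,Reh}.

The result closest to ours is that of Hakobyan and Rehmert \cite[Theorem 1.2 and Corollary 8.5]{HR}. It concerns countably connected surfaces that are \emph{locally reciprocal}: $\mathcal H^2$ is locally finite, and each point has a neighborhood that is geometrically quasiconformal to a disk. This class contains all countably connected planar domains and, by \cite{Raj}, all countably connected Ahlfors $2$-regular surfaces. They show that such a surface is quasisymmetric to a circle domain \emph{with uniformly relatively separated circles} exactly when it has compact completion, is doubling and of bounded turning, and has the $2$-transboundary Loewner property. The last property fails for every countably connected circle domain whose circles are not so separated \cite[Section 6]{HR}.

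For subsets of $\RS$, separation was removed by Ntalampekos \cite{Nta}. He proved that disjoint Jordan regions can be made round by a quasiconformal map of $\RS$ if and only if this can be done uniformly for each pair of them. We use an intrinsic form of his condition.

\begin{definition}
The holes are \emph{pairwise round} if there is $\eta$ such that, for any two non-degenerate holes $H,H'$ (possibly equal), some $\eta$-quasisymmetric embedding $H\cup H'\to\RS$ maps each of them onto a round circle.
\end{definition}

A space is \emph{linearly locally connected} (LLC) if there is $\lambda\ge1$ such that any two points in a ball $B(x,r)$ lie on a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie on a continuum outside $B(x,r/\lambda)$. The Loewner properties below are defined in Section \ref{ss:tlp}.

\begin{theorem}\label{thm:A}
A countably connected, locally reciprocal metric surface is quasisymmetric to a circle domain if and only if
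\begin{enumerate}
\item it is bounded and doubling,
\item it is LLC,
\item its holes are pairwise round,
\item it is transboundary Loewner.
\end{enumerate}
\end{theorem}

The second theorem makes no assumption on connectivity or measure.

\begin{theorem}\label{thm:B}
A metric surface is quasisymmetric to a circle domain, and a metric carpet is quasisymmetric to a round carpet, if and only if it satisfies \textup{(1)}, \textup{(2)}, \textup{(3)} and
\begin{enumerate}
\item[(4$'$)] it is combinatorially transboundary Loewner.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C}
In either theorem, the space is quasisymmetric to a target with uniformly relatively separated circles if and only if the stated conditions hold with \textup{(3)} replaced by uniform relative separation of the holes.
\end{corollary}

In all three statements the distortion function of the map can be taken to depend only on the constants and functions in the conditions.

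\subsection{Transboundary Loewner Properties}\label{ss:tlp}
Let $X$ be a metric surface with compact completion and countably many holes. Schramm's \emph{transboundary modulus} \cite{Sch} of a family of curves in $\overline X$ is the infimum of $\int_X\rho^2\,d\mathcal H^2+\sum_H\rho(H)^2$. The infimum is over non-negative Borel functions $\rho$ on $X$ and non-negative weights $\rho(H)$ on the holes such that
\[
\int_{\gamma\cap X}\rho\,ds+\sum_{H\cap\gamma\ne\emptyset}\rho(H)\ge1
\]
for each curve $\gamma$ of the family that is locally rectifiable in $X$. Following \cite{HL,HR}, we call $X$ \emph{transboundary Loewner} if there is a decreasing $\Psi:(0,\infty)\to(0,\infty)$ such that, for all disjoint non-degenerate continua $E,F\subset X$, the curves joining them have transboundary modulus at least $\Psi(\Delta(E,F))$. The $2$-transboundary Loewner property requires such a bound even for the curves that avoid any two prescribed holes.

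The discrete version is modeled on \cite{BK,BoK}. Let $Z$ be a carpet or the compact completion of a surface, and let $X$ be the set of points of $Z$ lying on no hole. For $e>0$ take a maximal $e$-separated set $V\subset X$. The \emph{vertices} are the closed balls $\overline B(v,e)$, $v\in V$, and the holes of diameter at least $e$. A \emph{chain} from $E$ to $F$ is a finite sequence of distinct vertices in which consecutive terms intersect, the first meets $E$, and the last meets $F$. Put
\[
\Mod_e(E,F)=\inf\sum w^2,
\]
where $w$ ranges over non-negative weights on the vertices whose sum along each such chain is at least $1$. The space is \emph{combinatorially transboundary Loewner} if there is a decreasing $\Psi>0$ with
\[
\Mod_e(E,F)\ge\Psi(\Delta(E,F))
\]
for all disjoint continua $E,F\subset Z$, all $0<e\le\min\{\diam E,\diam F\}$ and all $V$.

\begin{remark}
Hakobyan and Li \cite{HL} conjectured that, for countably connected slit domains with uniformly relatively separated holes, the transboundary Loewner property implies quasisymmetric equivalence with a circle domain. Corollary \ref{cor:C} gives this implication for all countably connected, locally reciprocal surfaces that are bounded, doubling and LLC. The example in \cite{MW} shows that (4) cannot be dropped from the corollary. We do not decide whether (1), (2) and (4$'$) alone give a quasisymmetric embedding into $\RS$, with holes that need not be round.
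\end{remark}

\begin{remark}
As Bonk observed, a large disk can act as a bridge between two distant continua, so that their transboundary modulus is large. In \cite{Bonk,HR} the bridges are deleted, which is why separation is needed. In \cite{Nta} they are removed by reflections, using the ambient plane. Here we use the Loewner bound only at places and scales with no bridge. A stopping time argument shows that the remaining set has dimension close to $1$. This gives a lower bound for a discrete $p$-modulus with $p$ as large as we like, and for large $p$ a matching upper bound follows from doubling alone.
\end{remark}

Section \ref{s:prelim} collects the topological and metric facts we need. In Section \ref{s:tlp} we show that the Loewner properties are necessary and use them to build planar models of the space. Section \ref{s:circle} contains the $p$-modulus estimate, and Section \ref{s:sep} applies it to pairs of continua. The theorems are proved in Section \ref{s:proof}.

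\section{Preliminaries}\label{s:prelim}

From now on $Z$ and $X$ are as in Section \ref{ss:tlp}, conditions (1) and (2) hold, and $\diam Z=1$. The \emph{data} are the doubling constant, $\lambda$, $\eta$ and $\Psi(2)$. The letters $C,c$ denote positive constants depending only on the data. Fix $p>2$ such that any ball of radius $r$ is covered by $C2^{(p-1)j}$ balls of radius $2^{-j}r$, for all $j\geq0$. Let $q=p/(p-1)\in(1,2)$.

\subsection{Planarity}
Let $\pi:Z\to\hat Z$ collapse each hole to a point. For a domain $U\subset\RS$, let $\hat U$ be obtained from $\RS$ by collapsing each complementary component. If $X$ is a surface, any homeomorphism of $X$ onto such a $U$ extends to a homeomorphism $\hat Z\to\hat U$; see \cite{MW} and \cite[Lemma 7.10]{HR}. By Moore's decomposition theorem, $\hat Z$ is therefore a topological sphere. Moore's theorem gives the same conclusion for carpets.

Call a path \emph{proper} if it lies in $X$ except possibly for its endpoints. After enlarging $\lambda$, the LLC condition holds in $Z$ with proper paths in place of continua. For surfaces this is in \cite[Section 3]{MW}. For carpets it suffices to join two points of a connected open set by a proper path in that set. This is a topological statement. In the standard carpet such paths can be built from the horizontal and vertical segments that divide the squares of the construction in the ratio $1:3$ or $3:1$.

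\begin{lemma}\label{lem:three}
If three balls $B(y_i,\lambda r_i)$ are pairwise disjoint, then at most two holes meet all three balls $B(y_i,r_i)$.
\end{lemma}
\begin{proof}
Suppose that three holes do. Inside each $B(y_i,\lambda r_i)$, join a point of $X$ to the three holes by proper paths. In $\hat Z$ these paths contain a tripod whose ends are the three holes. The three tripods form a copy of $K_{3,3}$ in a sphere, which is impossible.
\end{proof}

\begin{lemma}\label{lem:order}
Let $H\ne H'$ be holes, with $H$ a Jordan curve. Let $\alpha_1,\dots,\alpha_4$ be disjoint proper arcs from $H$ to $H'$ whose endpoints occur on $H$ in this cyclic order. Then every connected subset of $Z\setminus(H\cup H')$ that meets $\alpha_1$ and $\alpha_3$ also meets $\alpha_2\cup\alpha_4$.
\end{lemma}
\begin{proof}
The four arcs divide $\hat Z$ into four lunes. The arc of $H$ between two consecutive endpoints has positive distance from the other two $\alpha_i$. Following it closely, by LLC, we join the two consecutive $\alpha_i$ by a path in $X$ that misses the other two. So they border a common lune. Hence the cyclic order of the arcs in $\hat Z$ is the given one, and the Jordan curve $\pi(\alpha_2\cup\alpha_4)$ separates the interiors of $\pi(\alpha_1)$ and $\pi(\alpha_3)$.
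\end{proof}

\subsection{Sparse families}
A family of subsets of $Z$ is \emph{sparse} if each ball $B(x,r)$ meets at most $C$ members of diameter at least $r$. Define
\[
u_{x,r}=\min\{1,\max\{0,\,d(x,\cdot)/r-1\}\}.
\]
This function is $0$ on $\overline B(x,r)$ and $1$ outside $B(x,2r)$.

\begin{lemma}\label{lem:sparse}
The holes form a sparse family. For every sparse family $\A$ and all $x,r$,
\begin{equation}\label{eq:sum}
\sum_{A\in\A}(\osc_A u_{x,r})^p\le C.
\end{equation}
\end{lemma}
\begin{proof}
Cover $B(x,2r)$ by $C$ balls of radius $r/(100\lambda)$. A hole of diameter at least $r$ that meets $B(x,r)$ contains three points of $B(x,2r)$ at mutual distances at least $r/8$. It therefore meets three of the small balls whose $\lambda$-dilates are disjoint. By Lemma \ref{lem:three}, each triple of balls serves at most two holes. This proves sparseness.

In \eqref{eq:sum} only members meeting $B(x,2r)$ contribute. At most $C$ of them have diameter at least $r$. For $j\ge1$, at most $C2^{(p-1)j}$ of them have diameter in $[2^{-j}r,2^{1-j}r)$, and each of these contributes at most $C2^{-pj}$.
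\end{proof}

\subsection{Two holes that come close}
The next lemma says that two pairwise round holes crossing a thick annulus bound two long, narrow channels. Length is measured in units of the local width, and the channels are much longer than one of the two remaining parts.

\begin{lemma}\label{lem:channel}
Assume \textup{(3)}. For each integer $T\ge10$ there is $L_1=L_1(T,\eta)$ with the following property. Suppose that distinct holes $H,H'$ both meet $\overline B(x,r)$ and $Z\setminus B(x,L_1r)$. After possibly interchanging them, put $\delta(a)=\dist(a,H')$. Then there are an integer $m\ge1$ and disjoint sets $S_1,S_2\subset H$ of $Tm$ points each such that:
\begin{enumerate}
\item[(a)] one of the sets $H\cap B(x,Tr)$, $H\setminus B(x,L_1r/T)$ is covered by $m$ balls $B(a,\delta(a)/4)$ with $a\in H$;
\item[(b)] the balls $B(a,T\delta(a))$, $a\in S_1\cup S_2$, are pairwise disjoint and lie in $B(x,L_1r/T)\setminus B(x,Tr)$;
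\item[(c)] any two points $a_1\in S_1$, $a_2\in S_2$ separate, in $H$, the two sets in \textup{(a)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be an $\eta$-quasisymmetry taking $H,H'$ to circles $\Sigma,\Sigma'$ of the unit sphere in $\mathbb R^3$, labeled so that $\diam\Sigma\le\diam\Sigma'$. Fix $a_*\in H\cap\overline B(x,r)$ and let $z_*=\psi(a_*)$. For $y\in H\cup H'$, let $\rho$ be the maximum of $|\psi(y)-z_*|$ subject to $d(x,y)\le2Tr$, and let $R$ be its minimum subject to $d(x,y)\ge L_1r/(2T)$. By quasisymmetry, $\Lambda:=(R/\rho)^{1/4}$ is as large as we wish when $L_1$ is large. Also $\dist(z_*,\Sigma')\le\rho<R\le\diam\Sigma$.

Write $\delta'(z)=\dist(z,\Sigma')$ for $z\in\Sigma$. Then $\delta'\le2\diam\Sigma$. The distance from $z$ to the plane of $\Sigma'$ is half the product of the least and the greatest distance from $z$ to $\Sigma'$, so it is comparable to $\delta'(z)\diam\Sigma'$. On $\Sigma$ it is also the restriction of a positive affine function. Hence, with absolute constants,
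\[
\delta'(z)\asymp\alpha+\beta|z-z_0|^2\qquad(z\in\Sigma)
\]
for some $z_0\in\Sigma$, $\alpha>0$ and $0\le\beta\le C/\diam\Sigma$. Let $t_0=|z_*-z_0|+\sqrt{\alpha/\beta}\in(0,\infty]$, and write $t=|z-z_*|$. Then
\[
\delta'(z)\asymp\delta'(z_*)\quad\text{if }t\le t_0/2,\qquad
\delta'(z)\asymp\beta t^2\quad\text{if }t\ge2t_0.
\]
Choose $\tau=\tau(\eta)>0$ such that $\psi^{-1}(B(\psi(a),\tau\delta'(\psi(a))))\subset B(a,\delta(a)/4)$ for all $a\in H$. Call these disks around points of $\Sigma$ \emph{small}.

If $t_0\ge\Lambda^2\rho$, put $t_*=\Lambda\rho$ and $\delta_*=\delta'(z_*)\le\rho$. Then $\Sigma\cap\{t\le\rho\}$ is covered by $m\le C\rho/\delta_*$ small disks. If $t_0<\Lambda^2\rho$, put $t_*=R/\Lambda$ and $\delta_*=\beta t_*^2$. Summing over dyadic ranges of $t$, we see that $\Sigma\cap\{t\ge R\}$ is covered by $m\le C/(\beta R)$ small disks. In both cases (a) holds, $t_*/\delta_*\ge c\Lambda m$, and $\delta'\asymp\delta_*$ on the two arcs that form $\Sigma\cap\{t_*\le t\le2t_*\}$.

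Choose $Tm$ points on each arc so that all these points, together with $z_*$, have mutual distances at least $c\Lambda\delta_*/T$. Let $S_1,S_2$ be their preimages. For large $\Lambda$, quasisymmetry gives $4T\delta(a)\le d(a,a')$ whenever $a\in S_1\cup S_2$ and $a'\in S_1\cup S_2\cup\{a_*\}$, $a'\ne a$. Since $\rho<t_*$ and $2t_*<R$, we also have $2Tr<d(x,a)<L_1r/(2T)$. This gives (b) and (c).
\end{proof}

\section{Transboundary Loewner Properties}\label{s:tlp}

\subsection{Necessity}
Circle domains and round carpets are bounded, doubling and LLC; see \cite{BKM} and \cite[Proposition 7.3]{HR}. These properties are quasisymmetrically invariant. Quasisymmetric maps extend to completions, so (3) is necessary as well. Condition (4) is necessary by \cite[Example 5.7, Proposition 4.1 and Lemma 7.9]{HR}. For (4$'$) we adapt the argument of \cite[Proposition 8.1]{Bonk}.

\begin{proposition}\label{prop:nec}
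If a quasisymmetry $f$ maps $Z$ onto a round carpet or onto the closure of a circle domain, taking holes to holes, then \textup{(4$'$)} holds.
\end{proposition}
\begin{proof}
In this proof constants depend only on the distortion function of $f$. Let $w$ be admissible for $\Mod_e(E,F)$. To each vertex we attach a closed spherical disk $K$ with radius $r_K$, and we give $K$ the weight of the vertex. To a hole $H$ we attach the complementary disk bounded by $f(H)$. To $\overline B(v,e)$ we attach the smallest disk centered at $f(v)$ that contains $f(\overline B(v,2e))$. The disks of the first kind are disjoint. Those of the second kind become disjoint after shrinking by a fixed factor.

Let $\gamma$ be a path in $\RS$ from $f(E)$ to $f(F)$. The set $f^{-1}(\gamma\cap f(Z))$, together with all holes whose disks meet $\gamma$, is a continuum. It is covered by the vertices whose disks meet $\gamma$, so these contain a chain, and $\sum_{K\cap\gamma\ne\emptyset}w(K)\ge1$.

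At most $C$ of these disks have $r_K\ge\frac14\diam\gamma$. For holes this follows from disjointness. For balls, the initial point $f(y)$ of $\gamma$ is within $5r_K$ of $f(v)$, so $d(y,v)\le Ce$, and doubling applies. If $\sum w^2\le c$, these disks have total weight at most $1/2$. For every other $K$ that meets $\gamma$, the length of $\gamma$ in $2K$ is at least $r_K$. Thus $\rho=2\sum_Kw(K)r_K^{-1}\mathbf 1_{2K}$ is admissible for the paths joining $f(E)$ and $f(F)$.

Bojarski's lemma \cite{Boj} bounds the $L^2$ norm of $\sum a_K\mathbf 1_{2K}$ by a constant times that of the same sum over the shrunken disks. It gives $\int\rho^2\le C\sum w^2$. Finally, $\RS$ is a Loewner space, and $\Delta(f(E),f(F))$ is bounded in terms of $\Delta(E,F)$.
\end{proof}

\subsection{Planar models}
We treat (4) and (4$'$) together through the following notion. Let $\Omega$ be a countably connected circle domain. We call its complementary components \emph{disks}, even if they are points. For smooth $u:\RS\to\mathbb R$ put
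\[
\En(u)=\int_\Omega|\nabla u|^2+\sum_{\text{disks }D}(\osc_Du)^2 .
\]
Let $\kappa:Z\to\hat\Omega$ be a continuous surjection with connected fibers that is constant on each hole. Let $\pi_\Omega:\RS\to\hat\Omega$ be the quotient map. For $S\subset\RS$ and $Y\subset Z$ put
\[
\lift S=\kappa^{-1}(\pi_\Omega(S)),\qquad [Y]=\pi_\Omega^{-1}(\kappa(Y)).
\]
Both operations preserve compactness and connectedness. We call $\lift S$ the \emph{lift} of $S$. Lifts of disks are \emph{blocks}.

\begin{definition}
For $0\le\eps<1$, the pair $(\Omega,\kappa)$ is an \emph{$\eps$-model} if the following hold.
\begin{enumerate}
\item[(M1)] Each fiber of diameter greater than $\eps$ is a block that contains a hole and lies within distance $\eps$ of that hole. Distinct holes of diameter greater than $\eps$ lie in distinct blocks. If $\eps>0$, each ball of radius $\eps$ meets at most $C$ blocks.
\item[(M2)] If $\eps>0$, the paths in $\Omega$ whose lifts have diameter greater than $\eps$ have conformal modulus at most $\eps^2$.
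\item[(M3)] Suppose that $E,F$ are disjoint non-degenerate lifts of continua, with diameters at least $\eps$ and $\Delta(E,F)\le1$. Then $\En(u)\ge c$ for each smooth $u$ that equals $0$ near $[E]$ and $1$ near $[F]$.
\end{enumerate}
\end{definition}

M\"obius transformations take models to models. By (M1), the block containing a hole of diameter greater than $3\eps$ lies within $\eps$ of that hole. Only finitely many holes exceed a given diameter, so (M1) also has this consequence:
\begin{enumerate}
\item[(F)] Let $Y\subset Z$ be compact and meet only finitely many holes, and let $\tau>0$. For all small $\eps$, each fiber that meets $Y$ and contains none of these holes has diameter at most $\tau$.
\end{enumerate}

\begin{proposition}\label{prop:exact}
If $X$ is a countably connected, locally reciprocal surface satisfying \textup{(4)}, then it has a $0$-model in which $\kappa$ maps $X$ homeomorphically onto $\Omega$.
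\end{proposition}
\begin{proof}
We start as in \cite[Theorem 8.2]{HR}. By \cite{Iko}, $X$ is geometrically $\frac\pi2$-quasiconformal to a Riemannian surface. That surface is planar and countably connected, so it is conformal to a circle domain $\Omega$ by \cite{HS}. The resulting map extends to a homeomorphism $\hat Z\to\hat\Omega$, which defines $\kappa$. Only (M3) needs proof.

By LLC, we can approximate $E,F$ by continua $E_1,F_1\subset X$ with $\Delta(E_1,F_1)\le2$, $u=0$ on $[E_1]$ and $u=1$ on $[F_1]$. There are only countably many disks, so the density $|\nabla u|$ with the weights $\osc_Du$ is admissible for the curves in $\hat\Omega$ joining $\kappa(E_1)$ to $\kappa(F_1)$. Transboundary modulus is quasi-invariant \cite[Lemma 3.2]{HR}. Hence $\Psi(2)\le\frac\pi2\En(u)$.
\end{proof}

\begin{proposition}\label{prop:approx}
If \textup{(4$'$)} holds, then $\eps$-models exist for all small $\eps>0$.
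\end{proposition}
\begin{proof}
Let $e=\eps/C_0$, where $C_0$ is large in terms of the data, and fix the net $V$. Call a hole \emph{big} if its diameter is at least $e$. If $\overline B(v,e)$ meets another vertex, fix a proper path in $B(v,3\lambda e)$ from $v$ to that vertex. For a ball the path should end at its center.

\emph{Cells.} Identify $\hat Z$ with $\RS$ so that $\infty\in\pi(X)$. Around $\pi(H)$, for each big $H$, choose a closed square $Q_H$ with dyadic corners. Take these squares disjoint and so small that $\pi^{-1}(Q_H)$ lies within $e$ of $H$, misses $V$, and misses all the fixed paths that do not end on $H$. Enclose them in the interior of a large dyadic square, and subdivide the rest of that square by a dyadic grid of mesh $h$. The \emph{big cells} are the $Q_H$. The \emph{small cells} are the remaining closed grid squares and the closed exterior of the large square. By compactness we can arrange that the preimage under $\pi$ of each small cell has diameter at most $2e$. We can arrange the same for each set of diameter at most $4h$ that meets a small grid square.

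Project the paths issuing from $v$ to $\RS$, stopping a path to $H$ when it first reaches $Q_H$. Let $\mathcal F_v$ be the family of small cells that meet these paths. Choose also a connected set between $\overline B(v,e)$ and $B(v,3\lambda e)$, and let $\mathcal F'_v$ be the family of all cells that meet its projection. Both families are connected under the relation of sharing an edge. Every cell belongs to some $\mathcal F'_v$.

\emph{Clusters.} We group the cells into clusters. At the start each big cell is a cluster and the small cells are unassigned. Color $V$ with $C$ colors so that points of equal color are at least $20\lambda e$ apart, and go through $V$ one color at a time. At $v$, if no cell of $\mathcal F_v$ is assigned, let one of them start a new \emph{small cluster}. Then repeatedly attach an unassigned cell of $\mathcal F_v$ to the cluster of an adjacent assigned cell of $\mathcal F_v$, deleting one common open edge, until all of $\mathcal F_v$ is assigned. Afterwards make a second pass with the families $\mathcal F_v'$, in which no new cluster is needed.

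The families belonging to points of one color share no small cell. So each color enlarges a cluster by at most $Ce$, measured in $Z$. Thus each small cluster lies within $Ce$ of the point of $V$ that started it, and each big cluster lies within $Ce$ of its hole. By doubling and Lemma \ref{lem:sparse}, each ball of radius $Ce$ meets a bounded number of clusters. Note that all cells of $\mathcal F_v$ belong to small clusters.

\emph{The model.} Each deleted edge separated two different faces. The remaining edges therefore form a connected graph whose faces are the clusters. Let $G$ be its open $\sigma$-neighborhood in the maximum norm, where $\sigma\ll h$. This is a finitely connected domain with one complementary component for each cluster. By Koebe's theorem there is a conformal map $g$ of $G$ onto a circle domain $\Omega$. Let $\kappa$ be the composition $Z\to\hat Z\to\hat G\to\hat\Omega$. Then (M1) holds if $C_0$ is large.

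The \emph{corridor} of a remaining edge is the rectangle of width $2\sigma$ along its middle third. It is foliated by \emph{crossing segments} perpendicular to the edge. A continuum in $G$ that misses some crossing segment of every corridor has diameter at most $4h$, so its preimage in $Z$ has diameter at most $2e$. Hence each path in (M2) corresponds to a path that has length at least $h/3$ in some corridor. The density $3/h$ on the corridors gives (M2) when $\sigma$ is small.

\emph{Proof of \textup{(M3)}.} For a cluster $k$ with disk $D_k$, let $o_k$ be the length of the interval $u(D_k)$. For adjacent clusters $k,k'$, choose a corridor between them and let $o_{kk'}$ be the $L^2$ norm of $\nabla(u\circ g)$ on it. Averaging over the crossing segments shows that $\dist(u(D_k),u(D_{k'}))\le o_{kk'}$. Moreover $\sum o_k^2+\sum o_{kk'}^2\le\En(u)$.

Give a big hole the weight $o_k$ of its cluster. Give $\overline B(v,e)$ the weight $\sum_k(o_k+\sum_{k'}o_{kk'})$, where $k$ ranges over the clusters containing a cell of $\mathcal F_v$, and $k'$ over their neighbors. These $k$ are small clusters, so all multiplicities are bounded and $\sum w^2\le C\En(u)$. A chain from $E$ to $F$ determines a connected family of clusters. The convex hull of their intervals $u(D_k)$ has length at most the weight of the chain.

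We claim that this convex hull comes within $C\En(u)^{1/2}$ of $0$. If the first vertex is a hole, then $u=0$ on its disk. Otherwise take $y\in E\cap\overline B(v,e)$ and a subcontinuum of $E\cap\overline B(y,3e)$ of diameter at least $3e$. Either it meets a block, and then $u=0$ on the corresponding disk, or its projection meets all crossing segments of some corridor. In both cases some cluster $k$ within $Ce$ of $y$ has $\dist(0,u(D_k))\le\En(u)^{1/2}$. By LLC, a sequence of at most $C$ adjacent clusters links $k$ to a cluster containing a cell of $\mathcal F_v$. Each $o_k$ and $o_{kk'}$ is at most $\En(u)^{1/2}$, so the claim follows.

The same holds for $F$ and the value $1$. Thus either $\En(u)\ge c$, or $2w$ is admissible and $\Psi(2)\le\Mod_e(E,F)\le C\En(u)$.
\end{proof}

\section{Transboundary modulus in circle domains}\label{s:circle}

In this section and the next, planar distances are Euclidean, and a disk containing $\infty$ has infinite diameter unless it is a point. Fix a large absolute constant $K$. A \emph{pencil of scale $s$ and size $N$} is a continuous family $(\gamma_t)_{t\in I}$, indexed by an interval, in which each $\gamma_t$ is a union of at most two circular arcs or segments. We require that all $\gamma_t$ lie in $N$ closed squares of a grid of mesh $s$, and that
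\begin{equation}\label{eq:pencil}
|\{t:\gamma_t\cap B(z,\rho)\ne\emptyset\}|\le\frac{K\rho}s,\qquad
\int_I\int_{\gamma_t}g\,|dz|\,dt\le\frac Ks\int_{\mathbb C} g
\end{equation}
for all $z$, $\rho$ and all Borel $g\ge0$. Our pencils will consist of concentric arcs or radial segments, for which \eqref{eq:pencil} is clear in polar coordinates.

A function $\varphi\ge0$ on subsets of $Z$ is \emph{admissible} for $Y\subset Z$ if $\sum_i\varphi(A_i)\ge1$ for every countable cover $\{A_i\}$ of $Y$. For example, if $Y$ is connected and $\osc_Yu_{x,r}=1$, then $\varphi(A)=\osc_Au_{x,r}$ is admissible.

\begin{lemma}\label{lem:key}
Fix an $\eps$-model and a pencil of scale $s$ and size $N$. Let $J$ be a set of disks such that every other disk meets at most $K$ of the $N$ squares. Suppose that each $\gamma_t$ contains a path that misses the disks in $J$, whose lift has diameter greater than $\eps$, and for whose lift $\varphi$ is admissible. Then there is a sparse family $\A$ with
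\begin{equation}\label{eq:key}
|I|\le CN^{1/q}\Big[\Big(\sum_{A\in\A}\varphi(A)^p\Big)^{1/p}+\eps\Big],
\end{equation}
each of whose members $A$ is of one of the following types.
\begin{enumerate}
\item[(i)] $A$ is the closed $\eps$-neighborhood of a block whose disk is not in $J$.
\item[(ii)] There is an open square of side at most $s/5$ whose complement has a lift $O$ with
\[
\min\{\diam A,\diam O\}\le\dist(A,O)+4\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use integers $n$, $M\ge10$ and $W\ge2n+4$, which depend only on the data and are chosen below.

\emph{Stopping time.} Subdivide the $N$ squares $M$-adically. A square $Q$ of side $\ell$ is \emph{bad} if $3Q$ meets the boundary of a disk of diameter at least $M\ell$, and \emph{good} otherwise. By comparing areas, the number of disks of diameter at least $\ell$ that meet $3Q$ is bounded by an absolute constant. A circle or line meets $3Q'$ for only $O(M)$ children $Q'$ of $Q$. So every square has at most $C_1M$ bad children, with $C_1$ absolute.

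The squares of generation $kW$ form \emph{level} $k$ and have side $\ell_k=M^{-kW}s$. The $N$ squares of level $0$ are \emph{active}. Let $Q$ be a square of level $k$ inside an active square of level $k-1$. Consider its $W$ ancestors in generations $(k-1)W+1,\dots,kW$, including $Q$ itself. If at least $2n+4$ of them are good, $Q$ is \emph{stopped}. Otherwise it is \emph{active}.

Summing over the possible patterns of good and bad generations, an active square contains at most $2^W(C_1M)^WM^{2n+4}$ active squares of the next level. Choose $M$ with $M^{q-1}\ge4C_1$, and then $W$ with $2^W\ge2M^{2n+4}$. The count is then at most $\frac12M^{qW}$. Hence
\begin{equation}\label{eq:count}
\#\{\text{active squares of level }k\}\le N2^{-k}(s/\ell_k)^q .
\end{equation}

\emph{Stopped squares have well separated lifts.} Let $Q$ be stopped at level $k$ and not contained in a disk. Among its $W$ ancestors choose good squares $Q_0\supset\dots\supset Q_{n+1}$, any two at least two generations apart. No disk contains $3Q_i$, so each disk meeting $3Q_i$ has diameter less than $M$ times the side of $Q_i$. Therefore $3Q_{i+1}$, with all the disks that meet it, lies in the interior of $2Q_i$.

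For $1\le i\le n$ let $\chi_i:\RS\to[0,1]$ be smooth, equal to $0$ on $2Q_i$ and to $1$ outside $3Q_i$, with gradient bounded by an absolute multiple of the reciprocal of the side of $Q_i$. Then $\En(\chi_i)$ is bounded by an absolute constant. Indeed, disks smaller than $Q_i$ are controlled by their areas, and boundedly many larger ones meet $3Q_i$. The gradients of the $\chi_i$ have disjoint supports, and on each disk at most one $\chi_i$ is non-constant. So $u=\frac1n\sum\chi_i$ has $\En(u)=O(1/n)$.

Put $P_Q=\lift Q$ and $O_Q=\lift{\RS\setminus\operatorname{int}2Q_0}$. These are disjoint, and $u=0$ near $[P_Q]$, $u=1$ near $[O_Q]$. Choose $n$ so that $\En(u)$ is less than the constant in (M3). Then
\begin{equation}\label{eq:sepQ}
\dist(P_Q,O_Q)\ge\min\{\diam P_Q,\diam O_Q\}\quad\text{if both diameters are at least }\eps .
\end{equation}
It follows that the closed $\eps$-neighborhood of $P_Q$ is of type (ii).

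\emph{The families.} For $k\ge1$ let $\A_k$ consist of the closed $\eps$-neighborhoods of the following sets:
\begin{itemize}
\item the blocks whose disks are not in $J$, meet an active square of level $k-1$, and have diameter in $[\ell_k,\ell_{k-1})$, with no upper restriction if $k=1$;
\item the sets $P_Q$, where $Q$ is stopped at level $k$ and not contained in a disk. If $\eps>0$, we keep only those $P_Q$ that contain a block.
\end{itemize}
Each member comes from a planar set, a disk or a square. By \eqref{eq:count}, $\#\A_k\le CN2^{-k}(s/\ell_k)^q$. By \eqref{eq:pencil} and the assumption on $J$, each of these planar sets meets $\gamma_t$ only for a set of $t$ of measure at most $C\ell_k/s$.

Each $\A_k$ is sparse. For the blocks, this follows from (M1) at radii up to $10\eps$, and from (M1) and Lemma \ref{lem:sparse} at larger radii. Split the squares into $C$ classes so that squares in one class are at least $\ell_{k-1}$ apart. For distinct $Q,Q'$ in one class we have $P_{Q'}\subset O_Q$. By \eqref{eq:sepQ}, the sets $P_Q$ of diameter at least $\eps$ in that class have mutual relative distances at least $1$. So their $\eps$-neighborhoods are sparse by doubling. The smaller sets $P_Q$ in the class contain distinct blocks, and (M1) applies to them.

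\emph{Covering the lifts.} There are countably many one-point disks, and by \eqref{eq:pencil} almost every $\gamma_t$ misses all of them. If $\eps>0$, we also discard each $t$ for which $\gamma_t$ contains a path in $\Omega$ whose lift has diameter greater than $\eps$. By (M2), \eqref{eq:pencil} and the Cauchy--Schwarz inequality, the discarded set has measure at most $C\eps N^{1/2}\le C\eps N^{1/q}$.

Take a remaining $t$, and let $\gamma\subset\gamma_t$ be the path in the hypothesis. We claim that $\lift\gamma$ is covered by the members of $\bigcup_k\A_k$ whose planar sets meet $\gamma$. Let $z\in\gamma$, and follow a nested sequence of squares containing $z$.

If $z\in\Omega$, all small squares in the sequence are good, so the sequence stops. The stopped square $Q$ is not contained in a disk, and $\lift z\subset P_Q$. Suppose instead that $z$ lies in a disk $D$, and let $k\ge1$ be least with $\diam D\ge\ell_k$. If the sequence is still active at level $k-1$, then the block of $D$ is listed in $\A_k$. Otherwise it has stopped at a square $Q$ of side greater than $\diam D$, and $P_Q$ contains the block.

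This proves the claim for $\eps=0$. For $\eps>0$ it shows that the $\eps$-neighborhood of each block met by $\lift\gamma$ is covered. These neighborhoods cover $\lift\gamma$. Indeed, $\gamma$ must meet a disk, and each of its subpaths in $\Omega$ has a lift of diameter at most $\eps$.

\emph{Conclusion.} Integrating the admissibility inequality in $t$ and using H\"older's inequality,
\[
|I|-C\eps N^{1/q}\le C\sum_k\frac{\ell_k}s\sum_{A\in\A_k}\varphi(A)
\le CN^{1/q}\sum_k2^{-k/q}\Big(\sum_{A\in\A_k}\varphi(A)^p\Big)^{1/p}.
\]
So \eqref{eq:key} holds with $\A=\A_k$ for some $k$.
\end{proof}

\section{Separation of continua}\label{s:sep}

A set \emph{crosses} a closed annulus if it meets both the inner closed ball and the complement of the outer open ball.

\begin{proposition}\label{prop:sep}
Assume that the holes are pairwise round, or that they are uniformly relatively separated. There is $L$, depending only on the data (in the second case, with the separation constant in place of $\eta$), with the following property. For $x,y\in X$ and $r>0$ there is $\eps_0>0$ such that, in every $\eps$-model with $0\le\eps\le\eps_0$, two continua $E,F\subset\RS$ with
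\[
x\in\lift E\subset B(x,r),\qquad y\in\lift F\subset Z\setminus B(x,Lr)
\]
cannot both cross a M\"obius image of $\{1\le|z|\le2\}$.
\end{proposition}

\begin{proof}
Suppose that they do. Let $T\ge20\lambda^2$ be an integer, to be fixed in Case 2. Let $L_1=2^{n_1}$ be large enough for Lemma \ref{lem:channel}. If the holes are uniformly relatively separated, take $L_1$ instead so large that no two holes cross an annulus with ratio of radii $L_1$. Let $L=2^{n^2}$, where $n\ge n_1^2$ is fixed in Case 1. Consider the annuli $\{2^jr\le d(x,\cdot)\le2^{j+1}r\}$ for $0\le j<n^2$.

\medskip\noindent\textbf{Case 1: no two holes cross the same $n_1$ consecutive annuli.}
We first select a range of annuli, in the manner of \cite{Bonk}. If some hole $H_0$ crosses $n$ consecutive annuli, let $\mathcal I$ be the set of their indices, and let $J$ consist of the disk of the block of $H_0$. Otherwise let $\mathcal I$ be the set of all $n^2$ indices, and let $J=\emptyset$. In both cases $\nu=\#\mathcal I\ge n$, and each hole other than $H_0$ meets at most $\sqrt\nu+1$ of the annuli indexed by $\mathcal I$. Put
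\[
\varphi(A)=\frac1\nu\sum_{j\in\mathcal I}\osc_Au_{x,2^jr}.
\]

Normalize so that $E,F$ cross $\{1\le|z|\le2\}$. The circles $|z|=t$, $1\le t\le2$, form a pencil of scale $1$ and size $16$. The disk in $J$, if there is one, misses $E\cup F$, and removing it from a circle leaves a connected set. So each circle contains a path from $E$ to $F$ that avoids it. The function $\varphi$ is admissible for the lift of this path. Let $\A$ be given by Lemma \ref{lem:key}.

For small $\eps$, a member of type (i) has at most $\sqrt\nu+3$ non-zero terms in $\varphi(A)$, by (M1). For a member of type (ii), the set $O$ meets both $\lift E$ and $\lift F$, because $E$ and $F$ have diameter at least $1$. Hence
\[
\min\{\diam A,(L-1)r\}\le\dist(x,A)+2r .
\]
So either $\max\{d(x,\cdot),r\}$ varies on $A$ by a factor of at most $4$, or $\dist(x,A)\ge Lr/2$. In both situations there are at most four non-zero terms. By H\"older's inequality and \eqref{eq:sum},
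\[
\sum_{A\in\A}\varphi(A)^p\le C\nu^{-p}\,\nu^{(p-1)/2}\,\nu\le Cn^{-(p-1)/2}.
\]
For large $n$ and small $\eps$, this contradicts \eqref{eq:key}.

\medskip\noindent\textbf{Case 2: two holes $H,H'$ cross the same $n_1$ consecutive annuli.}
Replace $r$ by the inner radius of this range. Then $\lift E\subset B(x,r)$, the set $\lift F$ misses $B(x,L_1r)$, and Lemma \ref{lem:channel} provides $\delta,m,S_1,S_2$. Below, $C$ and $c$ do not depend on $T$.

Join $x$ to $H$ and to $H'$ by proper paths in $B(x,2\lambda r)$. Their union contains a proper arc $\alpha_{\rm in}$ from $H$ to $H'$. Join $y$ to $H$ and $H'$ in the same way outside $B(x,L_1r/\lambda)$, obtaining $\alpha_{\rm out}$. For $a\in S_1\cup S_2$ choose a proper arc $\alpha_a\subset B(a,2\lambda\delta(a))$ from $a$ to $H'$. These choices are made before $\eps$.

Let $J=\{D,D'\}$ consist of the disks of the blocks of $H$ and $H'$. After a M\"obius transformation their complement is a ring $\mathcal R=\{R_1<|z|<R_2\}$, with $0\le R_1<R_2\le\infty$. For each of the two paths from $x$, take the part $\sigma$ before it first meets the block of its terminal hole, and add $[\sigma]$ to $E$. Call the result $E^*$. Define $F^*$ in the same way from $y$. By (F), for small $\eps$, the sets $E^*,F^*$ are connected subsets of $\mathcal R$ that accumulate at both $D$ and $D'$, and
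\[
\lift{E^*}\subset B(x,3\lambda r),\qquad\lift{F^*}\subset Z\setminus B(x,L_1r/(2\lambda)).
\]
In particular, both sets meet every circle $|z|=t$ in $\mathcal R$.

\smallskip\noindent\emph{Claim 1. Suppose that a pencil with $|I|=1$ and size $N$ satisfies the assumption on $J$ in Lemma \ref{lem:key}, and that each $\gamma_t$ contains a path in $\mathcal R$ from $E^*$ to $F^*$. Then $N\ge cTm$.}

Let $Y$ be the lift of such a path. It misses $H\cup H'$. By LLC we can connect $Y$ to the interior of $\alpha_{\rm in}$ by a proper path in $B(x,Tr)$, and to the interior of $\alpha_{\rm out}$ by a proper path outside $B(x,L_1r/T)$. By Lemma \ref{lem:order} and Lemma \ref{lem:channel}(b),(c), the set $Y$ meets $\alpha_{a_1}\cup\alpha_{a_2}$ for all $a_1\in S_1$, $a_2\in S_2$. So it meets $\alpha_a$ for all $a\in S_1$, or for all $a\in S_2$. It also leaves each ball $B(a,4\lambda\delta(a))$. Therefore
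\[
\varphi(A)=\frac1{Tm}\sum_{a\in S_1\cup S_2}\osc_Au_{a,2\lambda\delta(a)}
\]
is admissible for $Y$. Let $\A$ be given by Lemma \ref{lem:key}.

For small $\eps$, each $A\in\A$ meets at most two of the balls $B(a,4\lambda\delta(a))$. Indeed, a member of type (i) either has diameter at most $3\eps$, or lies within $2\eps$ of a third hole. Both $H$ and $H'$ meet every ball $B(a,5\lambda\delta(a))$, so by Lemma \ref{lem:three} the third hole meets at most two of them. For a member of type (ii), the set $O$ contains $H$ or $H'$, since $\infty\in D\cup D'$. If $A$ meets $B(a,4\lambda\delta(a))$, then
\[
\min\{\diam A,(T-1)\delta(a)\}\le6\lambda\delta(a)+4\eps\le7\lambda\delta(a),
\]
and so $A\subset B(a,T\delta(a))$, which misses the other balls.

By \eqref{eq:sum}, $\sum\varphi(A)^p\le C(Tm)^{1-p}$. Now \eqref{eq:key} gives $1\le CN^{1/q}((Tm)^{-1/q}+\eps)$, which proves Claim 1 for small $\eps$.

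\smallskip
If $R_2>2R_1$, we can rescale so that $\mathcal R$ contains the circles $|z|=t$, $1\le t\le2$. Claim 1 then gives $16\ge cTm$, which is false for large $T$. So we may assume that $\mathcal R=\{1<|z|<1+w\}$ with $w\le1$. All disks outside $J$ now have diameter at most $w$, so every pencil of scale $w$ satisfies the assumption on $J$.

Let $U=E^*$ if the first set in Lemma \ref{lem:channel}(a) is the covered one, and let $U=F^*$ otherwise. Let $U'$ be the other one of $E^*,F^*$. Let $\Theta$ be the length of the radial projection of $U$ to the unit circle.

\smallskip\noindent\emph{Claim 2. $\Theta\le Cmw$.}

The radial segments across $\mathcal R$ that meet $U$, parametrized by their argument divided by $w$, form a pencil of scale $w$ with $|I|=\Theta/w$ and $N\le C(1+\Theta/w)$. Fix $0<\tau<\min\{r,\dist(H,H')/20\}$. For small $\eps$, each segment contains a subsegment in $\mathcal R$ that meets $U$ and whose lift $Y$ comes within $\tau$ of both $H$ and $H'$. Say that $Y$ comes within $\tau$ of $b\in H$.

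Let $B(a_i,\delta(a_i)/4)$, $1\le i\le m$, be the balls of Lemma \ref{lem:channel}(a), and put $u_i=u_{a_i,\delta(a_i)/3}$. Put $u_0=u_{x,Tr/4}$ if $U=E^*$, and $u_0=u_{x,2L_1r/T}$ if $U=F^*$. If $b$ lies in the $i$th ball, then $\osc_Yu_i=1$, because $Y$ also comes near $H'$. If $b$ lies in none of them, then $\osc_Yu_0=1$, because $Y$ meets $\lift U$. So $\varphi(A)=\max_{0\le i\le m}\osc_Au_i$ is admissible. By \eqref{eq:sum} and \eqref{eq:key},
\[
\Theta/w\le C(1+\Theta/w)^{1/q}m^{1/p},
\]
which proves Claim 2.

\smallskip
Let $z'\in U'$, and let $\theta$ be its angular distance from $U$. Choose a sector of angle at most $\theta+\Theta+2w$, possibly the whole plane, that contains $U$ and $B(z',w/3)$. Let $r_t$, $0<t<1$, run linearly through an interval of length $w/4$ in $[1,1+w]\cap[|z'|-w/4,|z'|+w/4]$. Let $\gamma_t$ be the union of the arc of $|z|=r_t$ in the sector and the circle $|z-z'|=(3+t)w/12$.

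The arc meets $U$, and it meets the small circle. The small circle meets $U'$, since $\diam U'\ge w$. It meets at most one of $D,D'$, so its part in $\mathcal R$ is connected. Thus Claim 1 applies, and
\[
cTm\le N\le C\big(1+(\theta+\Theta)/w\big).
\]
By Claim 2, $\theta\ge cTmw$ if $T$ is large. Since $z'$ was arbitrary and $\diam U\le Cmw$, we obtain $\dist(U,U')\ge cT\diam U$.

The conformal modulus of the paths in $\RS$ joining $E$ to $F$ is therefore at most $2\pi/\log(cT)$. On the other hand it is at least $(\log2)/(2\pi)$, because both continua cross a M\"obius image of $\{1\le|z|\le2\}$. This is a contradiction for large $T$.
\end{proof}

\section{Proof of Main Results}\label{s:proof}

Necessity was shown in Section \ref{s:tlp}. For Corollary \ref{cor:C}, note also that uniform relative separation is a quasisymmetric invariant. We prove sufficiency in Theorems \ref{thm:A} and \ref{thm:B} and in Corollary \ref{cor:C} together. Planar distances are now chordal.

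Under (4), use the $0$-model of Proposition \ref{prop:exact}, and regard it as a constant sequence. Under (4$'$), use models from Proposition \ref{prop:approx} along a sequence $\eps\to0$. For $a\in X$ choose $f_\eps(a)\in[\{a\}]$. Fix $p_1,p_2,p_3\in X$ at mutual distances at least $1/4$. For small $\eps$ they lie in distinct fibers, and we normalize the model so that their images are the cube roots of unity. Let $f:X\to\RS$ be the pointwise limit of $f_\eps$ along a non-principal ultrafilter. It is not constant. Under (4) it is simply the normalized quasiconformal map of $X$ onto $\Omega$.

\subsection*{A three point inequality}
Let $L'=100\lambda^2L$. Take $a,b\in X$ and a point $a'\ne a$ of $X$ or of a non-degenerate hole, with $d(a,b)>L'd(a,a')$. Put $r=4\lambda d(a,a')$, and join $a$ to $a'$ by a proper path $\sigma$ in $B(a,r/2)$. If $a'\in X$, let $\sigma_\eps=\sigma$. Otherwise let $\sigma_\eps$ be the part of $\sigma$ before it meets the block containing $a'$. We claim that for small $\eps$,
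\begin{equation}\label{eq:three-eps}
|z-f_\eps(a)|\le5|f_\eps(a)-f_\eps(b)|\qquad\text{for all }z\in[\sigma_\eps].
\end{equation}

At most one $p_i$ lies in $B(a,1/8)$, and at most one has $|f_\eps(p_i)-f_\eps(a)|<\sqrt3/2$. Take a $p_i$ with neither property. Join $b$ to it by a path $\sigma'$ in $X\setminus B(a,d(a,b)/(8\lambda))$; this path misses $B(a,3Lr)$. By (F), Proposition \ref{prop:sep} applies to $F=[\sigma']$ and $E=[\sigma'']$, for any compact initial part $\sigma''$ of $\sigma_\eps$.

Suppose that \eqref{eq:three-eps} fails, and let $\rho=|f_\eps(a)-f_\eps(b)|$. Then $2\rho<4/5<\sqrt3/2$. So for a suitable $\sigma''$, both $E$ and $F$ cross the chordal annulus around $f_\eps(a)$ with radii $\rho$ and $2\rho$. That annulus contains a concentric M\"obius image of $\{1\le|z|\le2\}$, a contradiction. This proves \eqref{eq:three-eps}. In the limit, for $a,a',b\in X$,
\begin{equation}\label{eq:three}
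d(a,b)>L'd(a,a')\quad\Longrightarrow\quad|f(a)-f(a')|\le5|f(a)-f(b)|.
\end{equation}

\subsection*{The limit is quasisymmetric}
Let $a,a'\in X$ be distinct, and suppose that $(L'+2)^kd(a,a')<1/2$. Since $X$ is connected, there are $x_1,\dots,x_k\in X$ with $d(a,x_i)=(L'+2)^id(a,a')$. For $i<j$, two applications of \eqref{eq:three} give
\[
|f(x_i)-f(x_j)|\ge\tfrac15|f(x_i)-f(a)|\ge\tfrac1{25}|f(a)-f(a')|.
\]
Comparing areas, $|f(a)-f(a')|\le Ck^{-1/2}$. So $f$ is uniformly continuous. It extends to $Z$, and \eqref{eq:three} holds there.

Now let $d(a,a')\le d(a,b)=R$ in $Z$, with $R>0$. By LLC and doubling there are points $a=y_0,\dots,y_k=a'$ with $k\le C$ and $d(y_i,y_{i+1})<R/(2L')$. Each $y_i$ is at distance at least $R/2$ from $a$ or from $b$. Hence \eqref{eq:three} gives
\[
|f(y_i)-f(y_{i+1})|\le5\big(|f(y_i)-f(a)|+|f(a)-f(b)|\big).
\]
By induction,
\begin{equation}\label{eq:weak}
d(a,a')\le d(a,b)\quad\Longrightarrow\quad|f(a)-f(a')|\le C|f(a)-f(b)|.
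\end{equation}

Suppose that $f(a)=f(b)$ with $a\ne b$. By \eqref{eq:weak}, the fiber of $f$ through $a$ contains the ball of radius $d(a,b)/2$ around each of its points. Since $Z$ is connected, $f$ is then constant, which is false. So $f$ is an embedding of the compact space $Z$, and it is weakly quasisymmetric by \eqref{eq:weak}. A weakly quasisymmetric embedding of a path-connected doubling space into a doubling space is quasisymmetric, quantitatively \cite[Theorem 10.19]{Hei}.

Under (4) we have $f(X)=\Omega$. This proves Theorem \ref{thm:A} and the corresponding case of Corollary \ref{cor:C}.

\subsection*{The holes become round}
Assume (4$'$), and let $H$ be a non-degenerate hole. It is a Jordan curve. This follows from (3); in Corollary \ref{cor:C} it is automatic for carpets, and for LLC surfaces with compact completion it is a theorem of \cite{MW}. Let $D_\eps$ be the disk of the block of $H$. Let $\Sigma$ be the Hausdorff limit of $\partial D_\eps$ along the ultrafilter. It is a round circle or a point.

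Fix $a'\in H$. For $a\in X$ close to $a'$, choose $b\in X$ with $L'd(a,a')<d(a,b)<2L'd(a,a')$. The set $[\sigma_\eps]$ accumulates at $\partial D_\eps$, so \eqref{eq:three-eps} gives in the limit
\[
\dist(f(a),\Sigma)\le5|f(a)-f(b)|.
\]
Letting $a\to a'$, we get $f(a')\in\Sigma$. Thus the Jordan curve $f(H)$ is contained in $\Sigma$, so it is a round circle.

If $Z$ is a carpet, this says that $f(Z)$ is a round carpet. If $X$ is a surface, then $f(X)$ is a domain by invariance of domain. Its boundary is $f(Z\setminus X)$, whose components are points and round circles. So $f(X)$ is a circle domain. This proves Theorem \ref{thm:B} and the rest of Corollary \ref{cor:C}. \qed

\end{document}
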